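\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nfrac}{n^{1+1/\kappa}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Ultra-Sparse Near-Additive Emulators from a Single Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elkin and Matar (PODC'21) proved that for every $0<\epsilon<1$ and every integer $\kappa\geq 2$, each unweighted undirected $n$-vertex graph has a $(1+\epsilon,\beta)$-emulator with at most $\nfrac$ edges and $\beta=O\left(\frac{\log\kappa}{\epsilon}\right)^{\log\kappa-1}$, computable in deterministic polynomial time. Since the size bound has leading constant $1$, it yields emulators with $n+o(n)$ edges.

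We give a short, self-contained proof of this theorem, with no loss in its parameters. In place of a hierarchy of superclusters, we use one greedy partition of the vertex set, in which the large clusters are chosen first. The size bound holds cluster by cluster: a cluster $C$ adds at most $n^{1/\kappa}|C|$ edges. The stretch bound follows from a direct count along a shortest path, with no induction over distance scales.
\end{abstract}

\section{Introduction}

\subsection{Background and Our Results}

Let $G=(V,E)$ be an unweighted undirected graph on $n$ vertices. A weighted graph $H$ on $V$ is a \emph{$(1+\epsilon,\beta)$-emulator}, or a \emph{near-additive emulator}, of $G$ if all $u,v\in V$ satisfy
\[
d_G(u,v)\leq d_H(u,v)\leq (1+\epsilon)\,d_G(u,v)+\beta .
\]

Elkin and Peleg \cite{EP01} obtained such emulators with $O(\log\kappa\cdot\nfrac)$ edges and with $\beta$ depending on $\epsilon$ and $\kappa$ alone. Thorup and Zwick \cite{TZ06} reached comparable bounds with a sampling construction that does not depend on $\epsilon$. The size was brought down to $O(\nfrac)$ by Elkin and Neiman \cite{EN17} and by Huang and Pettie \cite{HP19}. Because of the hidden constant, none of these bounds gives an \emph{ultra-sparse} emulator, that is, one with $n+o(n)$ edges.

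The main theorem of Elkin and Matar \cite{EM21} removes this constant. For $0<\epsilon<1$ and an integer $\kappa\geq2$, it provides in deterministic polynomial time a $(1+\epsilon,\beta)$-emulator with at most $\nfrac$ edges, where $\beta=O\left(\frac{\log\kappa}{\epsilon}\right)^{\log\kappa-1}$. For $\kappa=\omega(\log n)$ this emulator is ultra-sparse.

In this paper we prove the same theorem by a different and simpler construction. Writing $\ell=\lfloor\log\kappa\rfloor$, we obtain at most $\nfrac$ edges and
\[
\beta=28\cdot(31\ell/\epsilon)^{\ell-1},
\]
in deterministic time $O(n|E|+n^2\log n)$. The additive term derived in \cite{EM21} is $30\cdot(34\ell/\epsilon)^{\ell-1}$. That paper also contains distributed and faster centralized variants with a larger $\beta$, and a construction of spanners. We do not treat these additional results.

\subsection{Technical Overview}

The construction of \cite{EM21} works from the bottom up. In each phase, clusters with many neighbors merge into superclusters, and a buffer set takes care of the clusters lying next to a new supercluster. The proof maintains invariants on the number, radii and nesting of the clusters through all the phases. It bounds the size by a cancellation between consecutive phases. It bounds the stretch by an induction that cuts a path into segments and recurses on both ends of each segment.

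We work from the top down, and never merge clusters. Fix sizes $s_i$ and radii $r_i$. For $i=\ell,\dots,0$, we repeatedly remove a ball of radius $r_i$ that holds at least $s_i$ of the remaining vertices. Each vertex thus enters exactly one cluster, which never changes. Every cluster is spanned by a star. Its center is then joined either to one nearby vertex of a higher level or, if there is none, to the centers of all nearby clusters of its own level.

This order of processing makes the size bound local. Suppose that no vertex of a higher level lies within distance $r_{i+1}$ of a center of level $i$. Then this entire ball was available at level $i+1$ and was not taken. Hence it has fewer than $s_{i+1}$ vertices, and contains fewer than $s_{i+1}/s_i$ clusters of level $i$. We choose the sizes so that a cluster can pay for these edges, and for its star, at a rate of $n^{1/\kappa}$ per vertex.

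For the stretch, we assign a rank to each vertex and show that $H$ can jump a distance of about $r_{i+1}$ with error $O(r_i)$, where $i$ is the smaller rank of the two endpoints. We traverse a shortest path with as few jumps as possible. By minimality, each piece of the path of length about $r_{i+1}$ contains at most two stops of rank $i$. Adding up the errors finishes the proof.

\subsection{Related Work}

We know of no proof of the bound $\nfrac$ outside \cite{EM21}, but several of our ingredients have clear precedents. The degrees $deg_i=n^{2^i/\kappa}$ and the geometric distance scales come from \cite{EP01}. Our threshold $s_i=\prod_{j<i}(1+deg_j)$ is the cluster size guaranteed after $i$ phases of \cite{EM21}, and identity~\eqref{eq sizes} below is the algebra behind their cancellation. Choosing large balls first is the idea of the Vitali covering lemma. Charging the edges of a cluster to its vertices is classical for multiplicative spanners \cite{Awe85,PS89}.

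The choice between one upward edge and many edges within a level is the pivot-and-bunch rule of \cite{TZ06}, in the bounded-radius form that Dory and Parter \cite{DP20} apply to nested random samples. See also \cite{BHP21} for a related use of sampled levels. Jumps whose length depends on the current vertex appear in the analysis of stretch $3+\epsilon$ and above \cite{EGN19,NS22}. What we add is the single top-down partition, in which each cluster meets the exact bound by itself, and the accompanying stretch argument.

The earlier constructions and their analyses are surveyed in \cite{EN20}. For lower bounds on $\beta$ see \cite{ABP18}, and for ultra-sparse multiplicative spanners see \cite{EN17,BEG22}.

\subsection{Outline}

The emulator is defined in Section~\ref{sec construction} and analyzed in Section~\ref{sec analysis}. Corollaries~\ref{coro main} and~\ref{coro ultra} state the theorem and its ultra-sparse case. The proof relies on none of the cited results.

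\subsection{Preliminaries}

Logarithms are to base $2$. For $c\in V$ and a real $r\geq0$, let $B(c,r)=\{v\in V : d_G(c,v)\leq r\}$. Balls are always taken in the whole graph $G$. To \emph{join} $x$ to $y$ means to add to $H$ the edge $(x,y)$ with weight $d_G(x,y)$. All edges of $H$ arise in this way, so $d_H\geq d_G$ by the triangle inequality.

\section{Centralized Construction}

\subsection{The Construction}\label{sec construction}

The construction uses a top level $\ell$, sizes $1=s_0<s_1<\dots<s_{\ell+1}$, and radii $0=r_0<r_1<\dots<r_{\ell+1}$. Their values are given in Section~\ref{sec parameters}.

\subsubsection{Execution Details}

We first divide $V$ into clusters by Algorithm~\ref{alg partition}.

\begin{algorithm}[H]
\caption{The Greedy Partition}\label{alg partition}
\begin{algorithmic}[1]
\State $U\gets V$
\For{$i=\ell,\ell-1,\dots,0$}
\While{some $c\in U$ satisfies $|B(c,r_i)\cap U|\geq s_i$}
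\State make $B(c,r_i)\cap U$ a cluster with \emph{level} $i$ and \emph{center} $c$, and remove it from $U$
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

At level $0$ every remaining vertex becomes a singleton cluster, so the clusters partition $V$. The \emph{level} of a vertex is that of its cluster. The emulator $H$ is given by three rules.
\begin{enumerate}
\item[(a)] A vertex that is not a center is joined to the center of its cluster, which is its \emph{parent}.
\item[(b)] If $c$ is a center of level $i$ and $B(c,r_{i+1})$ contains a vertex of level greater than $i$, then $c$ is joined to one such vertex, which is its \emph{parent}.
\item[(c)] Any other center is a \emph{root}. A root $c$ of level $i$ is joined to the center of every other level-$i$ cluster contained in $B(c,r_{i+1})$.
\end{enumerate}

\subsubsection{Setting Parameters}\label{sec parameters}

Let $\ell=\lfloor\log\kappa\rfloor\geq1$. As $\kappa$ is an integer, $2^{\ell+1}-1\geq\kappa$. Put
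\[
q=n^{1/\kappa},\qquad deg_i=q^{2^i},\qquad s_i=1+q+q^2+\dots+q^{2^i-1}.
\]
Then $s_{\ell+1}\geq 1+q^{\kappa}>n$, and
\begin{equation}\label{eq sizes}
s_{i+1}=(1+deg_i)\,s_i,\qquad deg_i-1=(q-1)\,s_i .
\end{equation}

Let $\Delta\geq8$ be a number to be fixed in Section~\ref{sec rescaling}. Set $r_0=0$, and $r_i=\Delta^{i-1}$ for $i\geq1$. Then
\begin{equation}\label{eq radii}
r_0+r_1+\dots+r_i\leq\tfrac87\,r_i .
\end{equation}
The analysis also uses $\delta_i=r_{i+1}-7r_i$. We have $\delta_0=1$, and $\delta_i=(\Delta-7)\,r_i\geq1$ for $i\geq1$.

\subsection{Analysis of the Construction}\label{sec analysis}

\subsubsection{Analysis of the Number of Edges}

\begin{lemma}\label{lemma size}
The vertices of a cluster $C$ add at most $q|C|$ edges. Hence $H$ has at most $qn=\nfrac$ edges.
\end{lemma}

\begin{proof}
Let $C$ have level $i$ and center $c$. We claim that $c$ adds at most $deg_i$ edges. If $c$ is not a root, it adds one edge, and $deg_i\geq1$.

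If $c$ is a root, then $|B(c,r_{i+1})|<s_{i+1}$. For $i=\ell$ this holds because $s_{\ell+1}>n$. For $i<\ell$, the ball has no vertex of level greater than $i$. So all of it, including $c$, was in $U$ when the loop of level $i+1$ stopped, and the stopping condition gives the inequality. Now suppose that $c$ adds $t$ edges. Then the ball contains $t+1$ disjoint clusters of level $i$, counting $C$. Thus $(t+1)s_i<s_{i+1}=(1+deg_i)s_i$, which proves the claim.

Every other vertex of $C$ adds one edge. By \eqref{eq sizes} and $s_i\leq|C|$, the total is at most
\[
|C|-1+deg_i=|C|+(q-1)s_i\leq q|C|. \qedhere
\]
\end{proof}

\subsubsection{Analysis of the Stretch}

Start at a vertex $x$ and move repeatedly to the parent. A step of type (a) keeps the level and arrives at a center. A step of type (b) leaves a center and raises the level. So this \emph{chain} takes at most one step of each type from each level, and it ends at a root. Let $\rank(x)$ be the level of that root.

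Call two vertices $x,y$ \emph{close} if $d_G(x,y)\leq\delta_i$, where $i=\min\{\rank(x),\rank(y)\}$.

\begin{lemma}\label{lemma jump}
If $x,y$ are close and $i=\min\{\rank(x),\rank(y)\}$, then $d_H(x,y)\leq d_G(x,y)+12r_i$.
\end{lemma}

\begin{proof}
Assume that $\rank(x)=i\leq\rank(y)$. Follow the chains of $x$ and $y$, and stop each at its first vertex that is a center of level $i$ or has level greater than $i$. Call these vertices $x'$ and $y'$. They exist because both chains end at centers of level at least $i$.

Until it is stopped, a chain takes steps of type (a) only from levels $j\leq i$, with weight at most $r_j$, and steps of type (b) only from levels $j<i$, with weight at most $r_{j+1}$. By \eqref{eq radii},
\[
d_H(x,x'),\ d_H(y,y')\ \leq\ 2(r_0+\dots+r_i)\ \leq\ 3r_i .
\]
Since $d_G\leq d_H$, it follows that
\begin{equation}\label{eq near}
d_G(x',y')\leq d_G(x,y)+6r_i\leq r_{i+1}-r_i .
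\end{equation}

The chain of $x$ never rises above level $i$, so $x'$ is a root of level $i$. Therefore $B(x',r_{i+1})$ has no vertex of a higher level. By \eqref{eq near} this ball contains $y'$, so $y'$ is a center of level $i$. Again by \eqref{eq near}, the ball contains the whole cluster of $y'$. Hence either $x'=y'$, or rule (c) joins $x'$ to $y'$. In both cases,
\[
d_H(x,y)\leq 3r_i+d_G(x',y')+3r_i\leq d_G(x,y)+12r_i. \qedhere
\]
\end{proof}

\begin{lemma}\label{lemma stretch}
For all $u,v\in V$,
\[
d_H(u,v)\leq\left(1+\frac{24\ell}{\Delta-7}\right)d_G(u,v)+28\,\Delta^{\ell-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $D=d_G(u,v)$ is finite. Fix a shortest $u$--$v$ path in $G$. Choose a subsequence $u=x_0,x_1,\dots,x_t=v$ of its vertices in which every two consecutive terms are close, with $t$ as small as possible. The whole path is a candidate, because every $\delta_i$ is at least $1$. By minimality, two non-consecutive terms are never close, since otherwise the terms between them could be dropped.

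Fix $i$, and cover the positions $0,1,\dots,D$ of the path by $\lfloor D/\delta_i\rfloor+1$ half-open intervals of length $\delta_i$. No interval holds three terms of rank $i$, as the first and the last of them would be close and non-consecutive. So at most $2(D/\delta_i+1)$ terms have rank $i$.

By Lemma~\ref{lemma jump}, and since the radii increase, $d_H(x_k,x_{k+1})\leq d_G(x_k,x_{k+1})+12\,r_{\rank(x_k)}$. The distances $d_G(x_k,x_{k+1})$ add up to $D$. Summing over $k$, and using $r_0=0$ and \eqref{eq radii}, we get
\[
d_H(u,v)\leq D+\sum_{i=1}^{\ell}24\,r_i\left(\frac{D}{\delta_i}+1\right)
\leq D+\frac{24\ell}{\Delta-7}\,D+28\,r_\ell . \qedhere
\]
\end{proof}

\subsubsection{Analysis of the Running Time}\label{sec time}

A breadth-first search from every vertex yields all distances in $O(n|E|+n^2)$ time. The set $U$ only shrinks, so a vertex that fails the test of Algorithm~\ref{alg partition} cannot pass it later at the same level. A level therefore needs one pass over $V$, which takes $O(n^2)$ time. As $s_i\geq2^i$, the levels above $\log n$ are empty and can be skipped. Rules (a)--(c) take $O(n)$ time per vertex. The total is $O(n|E|+n^2\log n)$.\footnote{We count arithmetic operations at unit cost. Irrational thresholds can be avoided: the proofs work for any rational $q\geq1$ with $n-1<q^\kappa\leq n$.}

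\subsubsection{Rescaling}\label{sec rescaling}

Set $\Delta=31\ell/\epsilon$. Since $\ell/\epsilon\geq1$, we have $\Delta\geq8$ and $\Delta-7\geq24\ell/\epsilon$. The multiplicative factor in Lemma~\ref{lemma stretch} is then at most $1+\epsilon$. Together with Lemma~\ref{lemma size} and Section~\ref{sec time}, this proves the theorem of Elkin and Matar.

\begin{corollary}\label{coro main}
Let $0<\epsilon<1$, let $\kappa\geq2$ be an integer, and let $\ell=\lfloor\log\kappa\rfloor$. Every unweighted undirected $n$-vertex graph has a $(1+\epsilon,\beta)$-emulator with at most $\nfrac$ edges, where
\[
\beta=28\left(\frac{31\ell}{\epsilon}\right)^{\ell-1}=O\left(\frac{\log\kappa}{\epsilon}\right)^{\log\kappa-1}.
\]
It can be computed deterministically in $O(n|E|+n^2\log n)$ time.
\end{corollary}

Finally, take $\kappa=\lceil\log n\cdot\log\log n\rceil$. Then $n^{1/\kappa}\leq2^{1/\log\log n}=1+o(1)$ and $\ell=(1+o(1))\log\log n$, which gives the ultra-sparse case.

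\begin{corollary}\label{coro ultra}
Let $0<\epsilon<1$. Every unweighted undirected $n$-vertex graph has a $(1+\epsilon,\beta)$-emulator with at most $n+o(n)$ edges, computable in deterministic polynomial time, where
\[
\beta=\left(\frac{\log\log n}{\epsilon}\right)^{(1+o(1))\log\log n}.
\]
\end{corollary}

\begin{thebibliography}{BHP+21}

\bibitem[ABP18]{ABP18}
A.~Abboud, G.~Bodwin, and S.~Pettie.
A hierarchy of lower bounds for sublinear additive spanners.
\emph{SIAM J. Comput.}, 2018. arXiv:1607.07497.

\bibitem[Awe85]{Awe85}
B.~Awerbuch.
Complexity of network synchronization.
\emph{J. ACM}, 1985.

\bibitem[BEG+22]{BEG22}
M.~Bezdrighin, M.~Elkin, M.~Ghaffari, C.~Grunau, B.~Haeupler, S.~Ilchi, and V.~Rozho\v{n}.
Deterministic distributed sparse and ultra-sparse spanners and connectivity certificates.
arXiv:2204.14086, 2022.

\bibitem[BHP+21]{BHP21}
T.~Bergamaschi, M.~Henzinger, M.~Probst Gutenberg, V.~Vassilevska Williams, and N.~Wein.
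New techniques and fine-grained hardness for dynamic near-additive spanners.
In \emph{SODA}, 2021. arXiv:2010.10134.

\bibitem[DP20]{DP20}
M.~Dory and M.~Parter.
Exponentially faster shortest paths in the congested clique.
In \emph{PODC}, 2020. arXiv:2003.03058.

\bibitem[EGN19]{EGN19}
M.~Elkin, Y.~Gitlitz, and O.~Neiman.
Almost shortest paths with near-additive error in weighted graphs.
arXiv:1907.11422, 2019.

\bibitem[EM21]{EM21}
M.~Elkin and S.~Matar.
Ultra-sparse near-additive emulators.
In \emph{PODC}, pages 235--246, 2021. arXiv:2106.01036.

\bibitem[EN17]{EN17}
M.~Elkin and O.~Neiman.
Efficient algorithms for constructing very sparse spanners and emulators.
In \emph{SODA}, 2017. arXiv:1607.08337.

\bibitem[EN20]{EN20}
M.~Elkin and O.~Neiman.
Near-additive spanners and near-exact hopsets, a unified view.
arXiv:2001.07477, 2020.

\bibitem[EP01]{EP01}
M.~Elkin and D.~Peleg.
$(1+\epsilon,\beta)$-spanner constructions for general graphs.
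In \emph{STOC}, 2001.

\bibitem[HP19]{HP19}
S.-E.~Huang and S.~Pettie.
Thorup--Zwick emulators are universally optimal hopsets.
\emph{Inf. Process. Lett.}, 2019. arXiv:1705.00327.

\bibitem[NS22]{NS22}
O.~Neiman and I.~Shabat.
A unified framework for hopsets and spanners.
arXiv:2108.09673. Preliminary version in \emph{ESA}, 2022.

\bibitem[PS89]{PS89}
D.~Peleg and A.~A.~Sch\"affer.
Graph spanners.
\emph{J. Graph Theory}, 1989.

\bibitem[TZ06]{TZ06}
M.~Thorup and U.~Zwick.
Spanners and emulators with sublinear distance errors.
In \emph{SODA}, 2006.

\end{thebibliography}

\end{document}
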